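\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Diffuse invariant random subgroups]{Diffuse invariant random subgroups in Fuchsian groups and rank one lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every lattice in a simple Lie group of real rank one, not locally isomorphic to $\PSL_2(\RR)$, has an ergodic invariant random subgroup for which all isomorphism classes are null. We also determine which finitely generated Fuchsian groups have one. This answers two questions of J.~Raimbault. The proof includes a construction of convex cocompact closed surface subgroups in all these rank one lattices, uniform or not.
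\end{abstract}

\maketitle

A random subgroup of a countable group whose law is unchanged by conjugation is called an {\em invariant random subgroup}, or IRS \cite{AGV}. For an ergodic IRS each measurable group-theoretic property has probability $0$ or $1$, so one might expect the isomorphism type itself to be deterministic. S.~Thomas showed that it need not be, and called an IRS {\em diffuse} when every isomorphism class has measure zero (see the introduction of \cite{Rai}).

Raimbault \cite{Rai} found diffuse ergodic IRSs in some hyperbolic reflection groups. He asked which finitely generated Fuchsian groups have one, and whether all rank one lattices in higher dimensions do. We answer both questions.

\subsection*{Fuchsian groups}

Let $\Gamma$ be a finitely generated discrete subgroup of $\PGL_2(\RR)$. The orbifold $\Gamma\bs\HH^2$ is topologically a surface, whose boundary is the image of the reflection axes. Each boundary component $\beta$ is a circle or a line and has finitely many corners. A corner of angle $\pi/m$ is said to have {\em order} $m$.

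We attach a list of integers to $\beta$. If $\beta$ is a circle, it is the list of the orders of its corners. If $\beta$ is a line with successive orders $m_1,\ldots,m_n$, of which the first even one is $m_i$ and the last even one is $m_j$ with $i<j$, the list is
\[
m_i/2,\ m_{i+1},\ \ldots,\ m_{j-1},\ m_j/2 .
\]
For all other lines it is empty. Let $\ell(\beta)$ be the least common multiple of the list, equal to $1$ for the empty list.

\begin{theo}\label{main1}
A finitely generated discrete subgroup $\Gamma\le\PGL_2(\RR)$ has a diffuse ergodic IRS if and only if $\ell(\beta)$ is even and greater than $2$ for some boundary component $\beta$ of $\Gamma\bs\HH^2$.
\end{theo}

For example, a cocompact $(p,q,r)$-triangle reflection group has one exactly when $pqr$ is even. The case $(4,4,4)$ is \cite[Theorem 1]{Rai}. Orientation-preserving Fuchsian groups have none, and neither does $\PGL_2(\ZZ)$.

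\subsection*{Higher-dimensional rank one lattices}

By \cite[Theorem 2]{Rai}, right-angled reflection lattices of $\HH^d$ have diffuse ergodic IRSs when $d\ge4$. Such lattices exist in only finitely many dimensions. Our main result needs no hypothesis on the lattice.

\begin{theo}\label{main2}
Let $G$ be a simple Lie group of real rank one, with finitely many components, which is not locally isomorphic to $\PSL_2(\RR)$. Every lattice in $G$ has a diffuse ergodic IRS.
\end{theo}

Combined with Theorem \ref{main1} and the Stuck--Zimmer theorem \cite{SZ}, this settles the problem for all lattices in connected, noncompact, centre-free simple Lie groups $G$: a diffuse ergodic IRS exists if and only if $G$ has rank one and is not $\PSL_2(\RR)$.

The constructions of \cite{7s,Rai} glue blocks along a line, and a recent preprint of Winters \cite{Win} concerns IRSs in acylindrically hyperbolic groups surjecting onto $\ZZ$. Lattices in $\mathrm{Sp}(n,1)$, $n\geq 2$, and $F_4^{-20}$ have property (T), so they need another method. Theorem \ref{main2} also provides torsion-free hyperbolic groups with a diffuse ergodic IRS, of which no example was known in \cite{Rai}. We leave the following open.

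\begin{question}
Does every torsion-free one-ended hyperbolic group, other than a surface group, have a diffuse ergodic IRS?
\end{question}

A positive answer would produce non-free subgroups of infinite index in all these groups. See \cite{Wil} for that problem.

\subsection*{Surface subgroups}

The geometric input for Theorem \ref{main2} is the following.

\begin{theo}\label{surfaces}
Let $G\neq\PSL_2(\RR)$ be a connected centre-free simple Lie group of real rank one. Every lattice in $G$ has a convex cocompact subgroup isomorphic to $\pi_1(S_1\cup_\gamma S_2)$, where $S_1,S_2$ are closed orientable hyperbolic surfaces glued along a simple closed geodesic $\gamma$ which separates neither of them.
\end{theo}

Surface subgroups of uniform rank one lattices are due to Kahn--Markovi\'c \cite{KM}, Hamenst\"adt \cite{Ham} and Kahn--Rao \cite{KR}; see also \cite{KLM}. Kahn--Wright \cite{KW} built nearly Fuchsian ones in non-uniform lattices of $\PSL_2(\mathbb C)$. For general cusped hyperbolic manifolds of higher dimension their existence is stated as an expectation in \cite{HRW}.

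Our proof uses neither good pants nor mixing. It develops Bowen's method \cite{Bow} for perturbing a free subgroup of $G$ into a lattice. From there we take the replacement of an invariant measure by an integer solution of matching equations, and the treatment of each cusp excursion as a single piece. The main new ingredients are Lemmas \ref{jump} and \ref{random}, which deal with the surface relation: the errors made in discretising one handle are absorbed by deforming the others.

\subsection*{Organisation}

Section \ref{sec:coind} constructs IRSs in hyperbolic groups and gives a criterion for diffuseness. Section \ref{sec:fuchsian}, which is independent of the rest, proves Theorem \ref{main1}. Theorem \ref{surfaces} is proved in Section \ref{sec:surfaces}, and Theorem \ref{main2} in Section \ref{sec:lattices}.

\section{Co-induced IRS over a Dehn filling}\label{sec:coind}

\subsection{Construction}

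We use two facts about a finitely generated group $\Delta$ which is hyperbolic relative to a finite, possibly empty, family $(E_i)$.
\begin{enumerate}
\item[(F1)] A subgroup which is neither finite nor conjugate into some $E_i$ contains a loxodromic element $h$. The maximal virtually cyclic subgroup $E(h)$ containing $h$ may be added to the family \cite[Corollary 1.7]{Os1}. If the subgroup is not virtually cyclic, this can be repeated any number of times.
\item[(F2)] Let $N_i\lhd E_i$ avoid a certain finite subset of $\Delta\setminus\{1\}$, and let $R$ be the normal closure of the $N_i$. Then the groups $E_i/N_i$ embed in the {\em filling} $\Delta/R$, which is hyperbolic relative to them \cite{Os2}. Moreover $R$ is the free product of the groups $tN_it^{-1}$, where for each $i$ the element $t$ runs over suitable representatives of $\Delta/E_iR$ (\cite{Sun}, refining \cite{DGO}).
\end{enumerate}
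A filling is {\em long} if the $N_i$ avoid a large finite set of nontrivial elements.

If $L,H$ are subgroups of a group and $H$ is finitely generated, $\Sch(L,H)$ denotes the Schreier graph of $H$ acting on $\{Lh:h\in H\}$. A map between vertex sets of graphs is {\em regular} if, for some $C$, it is $C$-Lipschitz and at most $C$-to-one. For maps from $\Sch(L,H)$ this does not depend on the generating set.

\begin{lem}\label{entropy}
The free group $F_2=\langle u,v\rangle$ has an IRS $\nu_0$ such that, for every countable graph $Y$ of bounded degree, $\nu_0$-almost surely there is no regular map $\Sch(L,F_2)\to Y$.
\end{lem}

\begin{proof}
Cut $\ZZ$ into intervals by a stationary renewal process whose gap $n$ satisfies $\EE n<\infty$ and $\EE\log(n!)=\infty$. Let $u$ act by the shift, and $v$ by an independent uniform permutation of each interval. Both are bijections of $\ZZ$ depending equivariantly on a stationary process, so moving the origin by either preserves the law. Hence the stabiliser of $0$ is an IRS.

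Fix $y\in Y$ and an integer $C$, and let $B$ bound the size of the $C$-balls of $Y$. Condition on the intervals. Let $I_1,\ldots,I_j$ be the first $j$ of them to the right of the one containing $0$, and put $N_j=\max I_j$. A regular map with constant $C$ sending $0$ to $y$ has at most $B^{N_j}$ possible restrictions to $[0,N_j]$. Each restriction is compatible with at most $(CB)^{N_j}$ choices of $v$ on $I_1\cup\dots\cup I_j$. The conditional probability that such a map exists is therefore at most
\[
(CB^2)^{N_j}\Big/\prod_{i\le j}|I_i|!\,.
\]
This tends to $0$ almost surely by the law of large numbers. There are countably many pairs $(y,C)$.
\end{proof}

The next lemma is an instance of the co-induction of Kechris--Quorning \cite{KQ}. Free normal subgroups were used earlier as a source of IRSs in \cite{BGK}.

\begin{lem}\label{coind}
Let $\Delta$ be a hyperbolic group and $H\le\Delta$ a finitely generated subgroup which is not virtually cyclic. There is an ergodic IRS of $\Delta$ such that, for every countable graph $Y$ of bounded degree, with positive probability there is no regular map $\Sch(L,H)\to Y$.
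\end{lem}

\begin{proof}
By (F1), $\Delta$ is hyperbolic relative to $E(h_1),E(h_2),E(h_3)$ for some $h_i\in H$. Apply (F2) with $N_1=\langle u\rangle$, $N_2=\langle v\rangle$ and $N_3=1$, where $u,v$ are suitable powers of $h_1,h_2$. Then $\Delta/R$ is infinite and $R$ is free. Two elements of the basis given by (F2) are conjugate in $R$ to $u^{\pm1}$ and $v^{\pm1}$. Let $\pi:R\to F$ be the projection onto the free factor they generate, killing the other basis elements. Then $u,v\in g\ker(\pi)g^{-1}$ unless $g\in E(h_1)R\cup E(h_2)R$. This set is a finite union of cosets of $R$, which we call exceptional.

The elements $\pi(u),\pi(v)$ freely generate a subgroup of rank two. By M.~Hall's theorem it is a retract of a finite-index subgroup $F'\le F$. Pull $\nu_0$ back to $F'$, average its conjugates over $F/F'$, and pull the result back to $R$. Let $\nu$ be the mean of this IRS and the Dirac mass at $R$.

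The conjugate $g\nu g^{-1}$ depends only on $gR$. Choose independent subgroups $K_{gR}$ with these laws, and put $L=\bigcap_{gR}K_{gR}$. The group $\Delta$ acts on the family $(K_{gR})$, preserving its law. It can move any finite set of coordinates off any other, so the action is ergodic. Thus $L$ is an ergodic IRS.

With positive probability $K_R$ is drawn from the unconjugated pull-back of $\nu_0$, while $K_{gR}=R$ for all other exceptional cosets. Given this event, $L\cap\langle u,v\rangle$ has law $\nu_0$. A regular map on $\Sch(L,H)$ restricts to one on $\Sch(L,\langle u,v\rangle)$, so Lemma \ref{entropy} applies.
\end{proof}

\subsection{A finiteness condition for diffuseness}

\begin{lem}\label{criterion}
Let $\Gamma$ be a countable group, $W\lhd\Gamma$, and $H\le\Gamma$ finitely generated. Assume that:
\begin{enumerate}
\item\label{c1} $\Gamma/W$ is hyperbolic, and the image of $H$ in it is not virtually cyclic;
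\item\label{c2} for every subgroup $L_0\supseteq W$ there is a countable graph $Y(L_0)$ of bounded degree which receives a regular map from $\Sch(L,H)$ whenever $W\le L\le\Gamma$ and $L\cong L_0$.
\end{enumerate}
Then $\Gamma$ has a diffuse ergodic IRS supported on subgroups containing $W$.
\end{lem}

\begin{proof}
Pull back the IRS of $\Gamma/W$ given by Lemma \ref{coind}. An isomorphism class is analytic and invariant under conjugation, so its measure is $0$ or $1$. Measure $1$ for the class of $L_0\supseteq W$ would contradict Lemma \ref{coind} with $Y=Y(L_0)$.
\end{proof}

\section{Diffuse IRSs in Fuchsian groups}\label{sec:fuchsian}

Write $O=\Gamma\bs\HH^2$. In the first two subsections, $\beta$ is a boundary component with $\ell(\beta)$ even and greater than $2$. As in \cite{7s,Rai}, we glue two blocks according to a random sequence.

\subsection{Construction}

\begin{lem}\label{blocks}
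There are connected finite covers $O_1,O_2$ of $O$, each with a boundary circle $\beta_i$ and an embedded arc $\sigma_i$ joining $\beta_i$ to another boundary component, such that:
\begin{itemize}
\item $\sigma_1$ and $\sigma_2$ have neighbourhoods which are isomorphic over $O$, matching $\beta_1$ with $\beta_2$;
\item $\beta_1$ has at least one corner, and all its corners have order $2$;
\item $\beta_2$ has a corner of order greater than $2$.
\end{itemize}
\end{lem}

\begin{proof}
The image of a reflection axis runs along the boundary of $O$, passing through odd corners and turning back at even ones. Call an axis {\em closed} if its image is a compact subset of $\beta$. Such an axis is preserved by a nontrivial translation in $\Gamma$. For each number $m$ in the list of $\beta$, there are $m$ closed axes through a common point at successive angles $\pi/m$.

Form a graph whose vertices are the orbits of closed axes, with an edge marked $n$ for each orbit of crossings at an angle $\pi/n$, $n\ge2$ an integer. It is connected, since consecutive sides of $\beta$ meet at such angles. By hypothesis it has an edge marked $2$ and an edge marked $n>2$. Let $\Lambda$ be an axis representing an endpoint of the former. Take two closed walks based there: the first goes back and forth along that edge, and the second uses an edge marked $n>2$.

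Orient $\Lambda$ and fix $p\in\Lambda$. We realise each walk by a polygonal path starting at $p$. When we travel along a closed axis in either direction, each type of crossing recurs periodically. After reflecting it in the axis if necessary, we can turn left there with interior angle $\pi/n$. Opposite directions on the first axis can be continued by opposite directions on the second, up to the action of $\Gamma$. So after following the walk twice we are on a translate $g_i\Lambda$ of the oriented axis $\Lambda$. We may take $g_i$ to preserve orientation, and end the path at $g_ip$. All its sides, including the first and last, can be made as long as we wish.

Since $\Gamma$ translates along an axis crossing $\Lambda$, there is a reflection axis $\Lambda'$ at positive distance on the left of $\Lambda$. Fix a segment $\sigma$ from $p$ to $\Lambda'$. If the sides are long enough, the $\langle g_i\rangle$-translates of the path form an embedded, locally convex quasi-geodesic. Together with the lines $g_i^n\Lambda'$ it bounds a convex Coxeter polygon $\Pi_i$. The subgroup of $\Gamma$ generated by $g_i$ and the reflections in the sides of $\Pi_i$ is finitely generated, and its quotient orbifold is $\langle g_i\rangle\bs\Pi_i$. There the path becomes a boundary circle and $\sigma$ is embedded.

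Finitely generated subgroups of $\Gamma$ are separable \cite{Sco}. Hence a compact neighbourhood of this circle and arc embeds, with its local groups, in a finite cover $O_i$ of $O$.
\end{proof}

Cutting $O_i$ along $\sigma_i$ gives a connected block with two copies of the arc. For $\omega\in\{1,2\}^\ZZ$, glue blocks of types $\omega_n$ in a row. This gives a connected cover $O_\omega$ of $O$, in which the cut circles join up into a boundary line $\beta_\omega$.

Consider the pairs $(\omega,y)$, where $y$ is a point of block $0$ over a fixed generic point of $O$. Give them the normalised product of the uniform Bernoulli measure and counting measure. The group $\Gamma$ acts by monodromy, followed by the shift which brings the point back to block $0$. The action is piecewise given by shifts, so it preserves the measure. It is ergodic because the shift is ergodic and $O_\omega$ is connected. Its stabilisers, which are the orbifold groups $\pi_1(O_\omega,y)$, form an ergodic IRS $\mu$.

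\subsection{Rigidity}

\begin{lem}
The IRS $\mu$ is diffuse.
\end{lem}

\begin{proof}
To an abstract group $L$ associate a bipartite graph. Its vertices are the conjugacy classes of non-cyclic maximal finite subgroups, marked by their cardinality, and the conjugacy classes of involutions. Edges record containment.

For $L=\pi_1(O_\omega)$ the vertices of the first kind are the corners. A rotation lies in only one maximal finite subgroup. Two sides give conjugate reflections exactly when they are joined along the boundary through odd corners only. Almost surely $\beta_\omega$ has infinitely many even corners in both directions. The corresponding component of the graph is then a line, on which even corners alternate with classes of reflections, with the odd corners and the rotations attached as leaves.

This component determines, up to shift and reversal, the binary sequence recording which corners of $\beta_\omega$ have order $2$. Index that sequence from the start of block $0$. A given isomorphism type is then compatible with only countably many indexed sequences. Each of them determines $(\omega_n)_{n\ge0}$: the position of the first corner of order other than $2$ gives the number of initial blocks of type $1$, and one continues after the first block of type $2$. So each has probability zero.
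\end{proof}

\subsection{The remaining groups}

Assume now that every $\ell(\beta)$ is odd or equal to $2$, and let $\mu$ be an ergodic IRS. There are countably many subgroups $L$ with $L\bs\HH^2$ compact, so we may assume that this quotient is almost surely noncompact.

The fundamental group of a connected noncompact surface is free, with a basis containing a loop around each boundary circle. Remove discs around the cone points and collars of the boundary from $L\bs\HH^2$, and apply van Kampen's theorem. It follows that $L$ is the free product of a free group, of finite cyclic groups, and of the orbifold groups $L_{\beta'}$ of the collars of the boundary components $\beta'$.

We claim that the groups $L_{\beta'}$ range over a fixed countable set of isomorphism types. Let $\beta'$ lie over $\beta$. Over a corner of order $m$ it has angle $\pi/m'$ with $m'\mid m$, and its image turns back exactly when $m/m'$ is even. If $\beta$ is a line, an image which passes outwards through the first or the last even corner can never turn back. Hence, in all cases, all but finitely many corners of $\beta'$ have order dividing $\ell(\beta)$.

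If $\ell(\beta)=2$, this leaves countably many sequences of orders. If $\ell(\beta)$ is odd, an infinite end of $\beta'$ contributes a chain of dihedral groups $D_m$ with $m$ odd, amalgamated along reflections. All reflections in such a group are conjugate. Conjugating the factors one after another, we see that the chain is the amalgam of the same dihedral groups over its first reflection. It is thus determined by the multiplicities of the finitely many possible $m$. This proves the claim.

The isomorphism type of $L$ is therefore determined by the rank of the free factor and by countably many multiplicities in $\mathbb N\cup\{\infty\}$. These are conjugation-invariant Borel functions of $L$, so they are almost surely constant. Hence $\mu$ is not diffuse, and Theorem \ref{main1} is proved.

\section{Surface subgroups in rank one lattices}\label{sec:surfaces}

Let $G$ be as in Theorem \ref{surfaces}. By Selberg's lemma we may assume that the lattice $\Gamma$ is torsion-free. Let $\HH$ be the symmetric space, scaled so that its maximal sectional curvature is $-1$, and fix $o\in\HH$. Give $G$ a left-invariant Riemannian metric for which $g\mapsto go$ is $1$-Lipschitz. Let $m$ be the invariant probability measure on $X=\Gamma\bs G$.

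A {\em labelling} of a $2$-complex $Z$ assigns a {\em position} $x_y\in X$ to each vertex $y$, and a {\em label} $g_e\in G$ to each oriented edge $e$. We require that $g_{\bar e}=g_e^{-1}$, that $x_{y'}=x_yg_e$ when $e$ goes from $y$ to $y'$, and that the product of the labels around each face is $1$. If $Z$ is connected, the positions lift along the labels to a map $\widetilde Z^{(0)}\to G$, equivariant under a {\em holonomy} homomorphism $\pi_1Z\to\Gamma$. Composing with $g\mapsto go$ gives the {\em developing map} to $\HH$.

\subsection{The model}

Put $r=\dim G$, $k=5^r$ and $q=8k$. Let $S$ be the closed oriented surface with one vertex, two {\em black} edges $a,b$, {\em white} edges $s_i,a_{ij},b_{ij}$ for $1\le i\le q$ and $1\le j\le r$, and faces given by the relations
\[
[a,b]=s_1\cdots s_q,\qquad s_i=\prod_{j=1}^r[a_{ij},b_{ij}]\quad(1\le i\le q).
\]
Here $[a,b]=aba^{-1}b^{-1}$. We call the first face {\em central} and the others {\em handles}. Give $S$ a hyperbolic metric in which $a$ and $b$ are closed geodesics and $a$ has a collar of large width $w$.

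Identify $\widetilde S$ with a totally geodesic plane $\Pi\subset\HH$ of curvature $-1$, with a vertex at $o$. This gives $\rho_0:\pi_1S\to G_0$, where $G_0\cong\PSL_2(\RR)$ is generated by the transvections of $\Pi$. For a geodesic $\Lambda\subset\Pi$, let $M_\Lambda$ be the identity component of its pointwise stabiliser. It commutes with the transvections along $\Lambda$. The indivisible root spaces $\mathfrak g_{\pm\alpha}$ of these transvections generate $\mathfrak g$, and each meets the Lie algebra of $G_0$ in a line. Since $G\ne\PSL_2(\RR)$ they have dimension at least $2$, and $M_\Lambda$ is transitive on their unit spheres. Consequently:
\begin{itemize}
\item some element of $M_\Lambda$ takes $\Pi$ to a plane meeting it orthogonally along $\Lambda$;
\item no nonzero vector of $\mathfrak g$ is fixed by both $G_0$ and $M_\Lambda$.
\end{itemize}

Let $z$ be an element as in the first point for the axis of $\rho_0(a)$. Let $Z$ consist of two copies of $S$ glued along $a$. The {\em model labels} on $Z$ are given by $\rho_0$ on the first copy and by $z\rho_0z^{-1}$ on the second.

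\begin{lem}\label{stable}
If $w$ is large enough, there are $\eps,C>0$ with the following property. Let $Z'\to Z$ be a cellular, locally isometric immersion of a connected complex, and give $Z'$ a labelling whose labels are within $\eps$ of the model ones. Then its developing map $\phi$ is a $(C,C)$-quasi-isometric embedding. If $Z'$ covers one of the copies of $S$, then moreover
\[
d(\phi y,\phi y')\ge\tfrac23\,d(y,y')-C .
\]
\end{lem}

\begin{proof}
The model labels define a map $\widetilde Z\to\HH$ which is isometric on each copy of $\widetilde S$. It sends a geodesic to a broken geodesic whose inner segments have length at least $w$. At a break the two outgoing directions are $-t\cos\theta+n\sin\theta$ and $t\cos\theta+n'\sin\theta$, where $t$ is tangent to the branching line and the unit normals $n,n'$ are opposite or orthogonal. The angle between them is at least $\pi/2$. For large $w$ such paths are uniform quasi-geodesics.

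Given $R$, for small $\eps$ the map $\phi$ changes the model distance between vertices at most $10R$ apart by at most $1$. The first assertion follows from the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP}.

For the second, divide a long geodesic $[y,y']$ into $n$ equal segments of length between $R$ and $2R$, and choose a vertex $y_i$ nearest to each division point. The model map is now isometric. So the Gromov products $(\phi y_{i-1}|\phi y_{i+1})_{\phi y_i}$ and the differences $|d(\phi y_{i-1},\phi y_i)-d(y,y')/n|$ are bounded independently of $R$. For large $R$, hyperbolicity gives $d(\phi y,\phi y')\ge d(y,y')-nC'$ with $C'$ independent of $R$. Take $R\ge3C'$.
\end{proof}

Fix $w$ and $\eps$ as in the lemma.

\begin{lem}\label{bend}
There are representations $\rho:\pi_1S\to G$ arbitrarily close to $\rho_0$, and equal to it on $a$ and $b$, such that for each $i$ the product of commutators $G^{2r}\to G$ is a submersion at $(\rho(a_{ij}),\rho(b_{ij}))_j$.
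\end{lem}

\begin{proof}
The product of commutators is a submersion at any tuple which fixes no nonzero vector of $\mathfrak g$ \cite[\S3.7]{Gol}. Fix $i$. Keep $\rho_0(a_{ij})$, and replace $\rho_0(b_{ij})$ by $\rho_0(b_{ij})z_j$, where $z_j$ is close to $1$ in the group $M_\Lambda$ of the axis of $\rho_0(a_{ij})$. The commutators are unchanged.

By the second point above, we can choose each $z_j$ so that the fixed space of $\langle G_0,z_1,\ldots,z_j\rangle$ is smaller than the previous one, unless that is already zero. After $r$ steps it is zero. The $\rho_0(a_{ij})$ generate a Zariski-dense subgroup of $G_0$. A vector fixed by the new tuple is thus fixed by $G_0$, hence by every $z_j$, and so vanishes.
\end{proof}

Fix such a $\rho$, with $\rho$ and $z\rho z^{-1}$ within $\eps/2$ of the model labels. We will construct a labelled finite cover of $S$ whose labels are within $\eps/2$ of $\rho$. The construction applies equally to $z\rho z^{-1}$.

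\subsection{Cells and shuffles}

Choose an invariant family of disjoint horoballs at the parabolic points of $\Gamma$. Let $\dep(\Gamma g)$ be the distance from $go$ to the complement of their union; it is zero if $\Gamma$ is uniform. Since $\dim\HH\ge3$ and the curvature is at most $-1$,
\begin{equation}\label{tail}
m\{\dep\ge t\}=O(e^{-2t}).
\end{equation}

Fix a closed geodesic of $\Gamma\bs\HH$. The points $\Gamma g$ for which $g$ sends the axis of $\rho(a)$ to a lift of it form a compact $\rho(a)$-invariant set. Let $x_0$ be a recurrent point of this set. Choose $h$ larger than all depths on this set, and larger than twice the diameter of any developed face in Lemma \ref{stable}. Finally let $\delta>0$ be small in terms of all previous choices, including the injectivity radius of the compact set $\{\dep\le h+1\}$.

Take a maximal $\delta$-separated subset of $\{\dep\le h\}$ containing $x_0$ and $x_0\rho(a)$. Let $K$ be the union of the open $\delta$-balls around its points, so that
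\[
\{\dep\le h\}\subset K\subset\{\dep\le h+\delta\}.
\]
Partition $K$ into Borel {\em cells} by assigning each point to a nearest centre. The cell with centre $p$ lies between the balls of radii $\delta/2$ and $\delta$ around $p$. Let $U_t$ be the $t$-ball around $1$ in $G$. For $x$ in the cell of $p$, write $x=p\tau(x)$ with $\tau(x)\in U_\delta$. Put $\tau=1$ outside $K$, and $j(x,y)=\tau(x)^{-1}\tau(y)$. From now on we ignore null sets.

A {\em shuffle} is a measure-preserving bijection of $X$ which preserves each cell and is the identity outside $K$. An {\em arrow} is a pair $(x,g)\in X\times G$, thought of as going from $x$ to $xg$ with label $g$. A random arrow is {\em standard} if its law is $m\otimes\lambda$, where $\lambda$ is normalised Haar measure on $U_{2\delta}$. The reverse $(xg,g^{-1})$ of a standard arrow is standard.

\begin{lem}\label{jump}
Let $\eta$ be a shuffle and let $x$ have law $m$. There is a random path of $2k$ consecutive arrows from $x$ to $\eta x$, each of them standard, whose labels have product $j(x,\eta x)$.
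\end{lem}

The arrows are not required to be independent of one another.

\begin{proof}
For $x'\in K$, let $\kappa_{x'}$ be the law of $j(x',y)$ when $y$ is uniform in the cell of $x'$. It is uniform on a subset of $U_{2\delta}$ of volume at least $\vol U_{\delta/2}$. Since $\vol U_{2\delta}/\vol U_{\delta/2}\to4^r$ as $\delta\to0$, we have $\kappa_{x'}\le k\lambda$. So
\[
\lambda_{x'}=(k\lambda-\kappa_{x'})/(k-1)
\]
is a probability measure. For $x'\notin K$ put $\lambda_{x'}=\lambda$.

Choose $J$ uniformly in $\{1,\ldots,k\}$, independently of $x$. Put $x_i=x$ for $1\le i\le J$ and $x_i=\eta x$ for $J<i\le k+1$. We go from $x_i$ to $x_{i+1}$ by two arrows. If $i=J$ and $x\in K$, their labels are $j(x,y)$ and $j(y,\eta x)$, with $y$ uniform in the cell of $x$. Otherwise they are $g$ and $g^{-1}$, with $g$ of law $\lambda_{x_i}$.

Each $x_i$ has law $m$ and is independent of $J$. Given $x_i=x'\in K$, the first of the two labels thus has law $\frac1k\kappa_{x'}+\frac{k-1}k\lambda_{x'}=\lambda$. It also has law $\lambda$ given $x_i=x'\notin K$. So the first arrow is standard. The same computation, conditioning on $x_{i+1}$, shows that the reverse of the second is standard.
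\end{proof}

Next we shuffle the actions of $\rho(a)$ and $\rho(b)$ so that on $K$ they are described by a finite graph.

\begin{lem}\label{black}
There are a finite graph $B$ immersed in $a\cup b$, a partition of $K$ into sets $R_v$ indexed by the vertices of $B$, and shuffles $\eta_a,\eta_b$, with the following properties. Each $R_v$ has positive measure and lies in a cell. For $s\in\{a,b\}$ put $T_sx=\eta_s(x)\rho(s)$. Then:
\begin{enumerate}
\item\label{b1} If $B$ has an $s$-edge from $v$ to $v'$, then $T_sR_v=R_{v'}$. If $v$ has no outgoing (resp.\ incoming) $s$-edge, then $T_sR_v$ (resp.\ $T_s^{-1}R_v$) is disjoint from $K$.
\item\label{b2} Every vertex of $B$ has valency at least $2$.
\item\label{b3} $B$ contains a cycle of $a$-edges whose sequence of cells can be taken to be the same for $\rho$ and for $z\rho z^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The {\em pattern} of $x\in K$ records the cells of $x$, $x\rho(a)^{\pm1}$ and $x\rho(b)^{\pm1}$, with a special symbol for points outside $K$. Discard the patterns of measure zero. The measures of the others satisfy one linear equation for each $s\in\{a,b\}$ and each pair of cells $V,V'$: the patterns in $V$ with $s$-successor $V'$ have the same total weight as the patterns in $V'$ with $s$-predecessor $V$.

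These equations have integer coefficients. So the vector of measures is a finite sum $\sum t_iw_i$, where $t_i>0$ and each $w_i$ is a solution in positive integers, which we may take as large as we like. For each $i$ take $w_i(\theta)$ vertices of pattern $\theta$, and join them by $s$-edges according to arbitrary bijections realising the equations. Let $B$ be the disjoint union of these graphs. Divide the points of pattern $\theta$ among the vertices of that pattern, giving a set $R_v$ of measure $t_i$ to each vertex $v$ of the $i$th graph.

As $v\to v'$ ranges over the $s$-edges from $V$ to $V'$, both the sets $R_v$ and the sets $R_{v'}\rho(s)^{-1}$ partition $V\cap V'\rho(s)^{-1}$. Let $\eta_s$ map each $R_v$ onto $R_{v'}\rho(s)^{-1}$, preserving measure, and be the identity elsewhere. This gives \eqref{b1}.

For \eqref{b2} we show that, for $x\in K$ and $s\in\{a,b\}$, one of $x\rho(s)^{\pm1}$ has depth at most $h$. The axis of $\rho(s)$ passes through $o$, so the three points lie over a geodesic of $\HH$, at spacing $l$ equal to the length of $s$. If $\dep(x)\le h-l$ there is nothing to prove. Otherwise they lie in one horoball. There $f=e^{-\dep}$ satisfies $f''\ge f$ along geodesics, because the curvature is at most $-1$. Hence $f(l)+f(-l)\ge2f(0)\cosh l$. So one of the two neighbours has depth at most $h+\delta-\log\cosh l\le h$.

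For \eqref{b3}, recurrence gives $n\ge1$ such that $x_0\rho(a)^n$ and $x_0\rho(a)^{n+1}$ are within $\delta/2$ of the centres $x_0$ and $x_0\rho(a)$ respectively. Choose $x$ near $x_0$ with the same property, such that the points $x\rho(a)^i$, $1\le i\le n$, lie in $K$ and have patterns of positive measure for both representations. These $n$ patterns match cyclically. If $w_1$ is large, we can choose distinct vertices with these patterns and include the cycle through them in the bijections. Since $z$ commutes with $\rho(a)$, the cells are the same for both representations.
\end{proof}

\subsection{An invariant random labelling}

\begin{lem}\label{random}
There is a $\pi_1S$-invariant random labelling of $\widetilde S$ in which every position has law $m$, and every black $s$-edge starting at a position $x$ has label $j(x,\eta_sx)\rho(s)$, so that it ends at $T_sx$. Its labels tend uniformly to those given by $\rho$ as $\delta\to0$.
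\end{lem}

\begin{proof}
We first give a random labelling of each face, viewed as an abstract polygon.

For the central face, start at a point $x$ of law $m$ and follow the black path $aba^{-1}b^{-1}$ by the prescribed rule. This path is a succession of four arrows with the constant labels $\rho(a),\rho(b),\rho(a)^{-1},\rho(b)^{-1}$, and four jumps by the shuffles $\eta_a,\eta_b,\eta_a^{-1},\eta_b^{-1}$. Each jump starts at a point of law $m$. Replace each jump by the path of Lemma \ref{jump}. We obtain $q=8k$ standard arrows $(y_i,\xi_i)$. Let $c_i$ be the product of the constant labels preceding the $i$th of them, and put
\[
\pi_i=\prod_{l=1}^ic_l\xi_lc_l^{-1},\qquad d_i=\rho(s_1\cdots s_{i-1}),\qquad u_i=c_i^{-1}d_i .
\]
Then $y_i=x\pi_{i-1}c_i$, and the black labels have product $\pi_q\rho([a,b])$. Give $s_i$ the label
\[
g_i(\xi_i)=u_i^{-1}\xi_iu_i\,\rho(s_i).
\]
The first $i$ of these labels have product $\pi_id_{i+1}$. So the face closes up, and $s_i$ starts at $x\pi_{i-1}d_i=y_iu_i$. Thus the arrow on $s_i$ has the law of $(y,g_i(\xi))$, where $(y,\xi)$ is standard. The elements $u_i$ are deterministic and do not depend on $\delta$.

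For the $i$th handle, Lemma \ref{bend} gives continuous functions $a_{ij}(\xi),b_{ij}(\xi)$ of $\xi$ near $1$, equal to $\rho(a_{ij}),\rho(b_{ij})$ at $\xi=1$, with
\[
\prod_j[a_{ij}(\xi),b_{ij}(\xi)]=g_i(\xi).
\]
Take a standard $(y,\xi)$, put the initial vertex of $s_i$ at $y$, and use these labels. Given $\xi$, every corner has law $m$. Hence the two sides named $a_{ij}$ carry arrows with the same law, and so do the two sides named $b_{ij}$. The arrow on $s_i$ has the same law as in the central face.

We now use relatively independent joinings. Suppose that a complex is a tree of subcomplexes carrying random labellings, whose laws agree on the intersections of adjacent subcomplexes. Then there is a unique joint law for which the two sides of each intersection are conditionally independent given it. By uniqueness, this law is invariant under the symmetries of the data.

Cutting $\widetilde S$ along the black edges leaves white pieces, each a tree of faces glued along white edges. Joining the laws above gives a random labelling of each piece. On a boundary line of a piece, it is the labelling determined by the black rule from one position of law $m$. Label each component of the black subgraph, which is a tree, in the same way. The white pieces and black components are glued along these lines according to the Bass--Serre tree of the splitting of $\pi_1S$ over $\langle[a,b]\rangle$. A second joining completes the proof.
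\end{proof}

Call a vertex {\em low} if its position is in $K$, and {\em high} otherwise. The {\em name} of a low vertex is the vertex $v$ of $B$ such that its position lies in $R_v$. An edge is low if both its ends are. Cut $\widetilde S$ along all low edges, and call the resulting connected surfaces {\em tiles}. High vertices are interior to tiles. By Lemma \ref{black}, every low vertex lies on a low black edge. If $\Gamma$ is uniform, the tiles are just the faces.

\begin{lem}\label{finite}
Almost surely every tile has finitely many faces.
\end{lem}

\begin{proof}
An infinite tile has infinitely many high vertices, any two of which are linked by a chain of high vertices with consecutive ones on a common face. By the choice of $h$, the developing map $\phi$ sends them all into one horoball. By Lemma \ref{stable} their images accumulate at its centre $\zeta$.

Let $y$ be one of these vertices. By the Morse lemma, the ray from $\phi y$ to $\zeta$ stays uniformly close to the image of $\phi$. By Lemma \ref{stable} again, for every $t>0$ there is then a vertex within distance $\frac32t+C'$ of $y$ whose position has depth at least $t-C'$, where $C'$ is a constant. There are $O(e^{3t/2})$ vertices within this distance, and each position has law $m$. By \eqref{tail}, for a given $y$ the probability of this event is $O(e^{-t/2})$ for all $t$, hence zero.
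\end{proof}

\subsection{Proof of Theorem \ref{surfaces}}

Replace each position $x$ by $x\tau(x)^{-1}$, and each label $g$ of an edge from $x$ to $x'$ by $\tau(x)g\tau(x')^{-1}$, keeping the names. The result is a labelling with labels within $\eps/2$ of $\rho$, in which low vertices sit at the centres of their cells.

The {\em type} of a low edge consists of the corresponding edge of $S$ and the names of its ends. There are finitely many types, and the black ones are the edges of $B$. The type determines the label: two labels of the same type differ by an element close to $1$ which fixes a point of $K$, and $\delta$ is small compared with the injectivity radius.

\subsubsection{Finitely many tiles}

Orient the edges of $S$. For a tile $T$, let $\partial T$ be the integer vector, indexed by types, which counts the boundary edges having $T$ on their left minus those having $T$ on their right. Let $T_F$ be the tile containing a face $F$, and $|T|$ the number of faces of $T$. Summing over a fundamental set of faces, we have
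\begin{equation}\label{mtp}
\sum_F\EE\big[\partial T_F/|T_F|\big]=0 .
\end{equation}
Indeed, let every edge of a given type spread a unit mass evenly over the faces of the tile on its left. By invariance, the expected mass received by a fundamental set of faces is the probability that a fixed lift of the underlying edge has that type. The same holds on the right.

Let $\mathcal V$ be the countable set of vectors $\partial T$ occurring with positive probability. Then \eqref{mtp} is an absolutely convergent linear relation in which every element of $\mathcal V$ has a positive coefficient. So a linear form which is nonnegative on $\mathcal V$ vanishes on it. In finite dimension this implies that the convex cone generated by $\mathcal V$ is a linear subspace. For $\partial T_0\in\mathcal V$, the vector $-\partial T_0$ is therefore a finite nonnegative combination of elements of $\mathcal V$, and the coefficients can be taken rational.

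We obtain a finite collection of labelled tiles, with repetitions and including $T_0$, such that $\sum\partial T=0$. We choose $T_0$ to have a boundary edge whose type lies on the cycle of Lemma \ref{black}\eqref{b3}.

\subsubsection{Gluing}

Glue the white boundary edges of these tiles in pairs, left to right, respecting types. This gives a compact oriented labelled surface $\Sigma$ mapping to $S$, whose boundary edges are black. Every component of $\Sigma$ has positive genus. Indeed it contains a handle face, and the open $i$th handles together with the open edges $a_{ij},b_{ij}$ form a finite unbranched cover of an open surface of genus $r$.

Give $B$ the ribbon structure induced from $S$. Consider a chain of corners of $\Sigma$ around a low vertex. All these corners have the same name $v$. The chain continues across every white half-edge. It also continues across each black half-edge which is missing at $v$ in $B$, since such an edge has a high end and is interior to a tile. It stops at the half-edges which are present at $v$. So it fills exactly one sector between consecutive half-edges of $B$ at $v$.

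It follows that each circle of $\partial\Sigma$ covers a boundary cycle of the ribbon graph $B$. The black coordinates of $\sum\partial T=0$ say that the total degrees over the two sides of each edge of $B$ agree. So the total degree is the same, say $d$, over all boundary cycles of a given component of $B$. Let $B'$ consist of $d$ copies of each component.

Let $N$ be a common multiple of the degrees of the circles of $\partial\Sigma$. There are finite covers $\widehat\Sigma\to\Sigma$ and $\widehat B\to B'$ in which every boundary circle has degree exactly $N$ over its cycle in $B$. To see this, cap each boundary circle with a disc containing a cone point of the required order. A closed orientable $2$-orbifold has a finite manifold cover unless it is a sphere with one cone point, or with two of different orders. These exceptions do not arise for $\Sigma$, because of its genus. They do not arise for $B'$, because all orders equal $N$ and no component is a tree, by Lemma \ref{black}\eqref{b2}.

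Taking several copies of components, we arrange that both covers have the same constant degree. Then $\widehat\Sigma$ and $\widehat B$ have equally many boundary circles over each boundary cycle of $B$. Pair them off and attach $\widehat\Sigma$ to $\widehat B$ accordingly. Every sector at every vertex of $\widehat B$ is filled once, and the high vertices already had full links. The result is a finite unbranched cover of $S$. It is labelled, since names and types determine the positions and labels along the gluing. Let $S_1$ be a component containing a lift $\gamma_1$ of the cycle of Lemma \ref{black}\eqref{b3}.

\subsubsection{Two surfaces}

The same construction for $z\rho z^{-1}$, with the same cells, gives $S_2$ and $\gamma_2$. Each $\gamma_i$ is a component of the preimage of $a$, so it is a simple closed geodesic. It maps to a nonzero homology class of $S$, so it does not separate. The two curves cover the same labelled cycle. After passing to cyclic covers of $S_1$ and $S_2$, they do so with the same degree.

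Gluing along them gives a labelled complex $S_1\cup_\gamma S_2$ with a locally isometric immersion into $Z$. By Lemma \ref{stable} its developing map is a quasi-isometric embedding. Its fundamental group is torsion-free, so the holonomy is injective, with convex cocompact image in $\Gamma$. \qed

\section{Diffuse IRSs in rank one lattices}\label{sec:lattices}

Until the last subsection, $\Gamma$ is a torsion-free lattice in a group $G$ as in Theorem \ref{surfaces}. It is hyperbolic relative to its cusp subgroups. These are finitely generated and virtually nilpotent, and they are not virtually cyclic.

\subsection{Construction}

Let $H=\pi_1(S_1\cup_\gamma S_2)\le\Gamma$ be given by Theorem \ref{surfaces}. Cut $S_1$ along $\gamma$, and attach a copy of $S_2$, along its curve $\gamma$, to each of the two boundary circles. The resulting complex $Z_P$ immerses locally isometrically in $S_1\cup_\gamma S_2$, so $P=\pi_1Z_P$ is a quasiconvex subgroup of $H$.

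Let $t$ be the stable letter of the splitting of $\pi_1S_1$ over $\gamma$. Then $H=\langle P,t\rangle$, and the two branching circles of $Z_P$ represent $\gamma$ and $t\gamma t^{-1}$. Intersection number with $\gamma$ in $S_1$ gives a surjection $H\to\ZZ$ killing $P$, so $P$ has infinite index in $H$. Any two points of $\partial P$ lie in the boundary of a convex copy of $\HH^2$ in $\widetilde Z_P$, so $P$ is one-ended. It is a hyperbolic graph of free groups with cyclic edge groups, so it is virtually special \cite{HW,Ago}.

\begin{lem}\label{quotient}
There is a normal subgroup $W\lhd\Gamma$ which satisfies condition \eqref{c1} of Lemma \ref{criterion}, and contains finite-index subgroups of $P$ and of every cusp subgroup.
\end{lem}

The {\em height} of a subgroup $A$ is the largest number of distinct cosets $g_iA$ such that $\bigcap g_iAg_i^{-1}$ is infinite. It is finite for quasiconvex subgroups of hyperbolic groups \cite{GMRS}. We use the following result of Agol, Groves and Manning. It is the inductive step in the proof of \cite[Theorem A.1]{Ago}, and rests on Wise's malnormal special quotient theorem.
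\begin{enumerate}
\item[(F3)] Let $A$ be an infinite, quasiconvex, virtually special subgroup of a hyperbolic group $\Delta$, and let $\Phi\subset\Delta\setminus A$ be finite. Then $\Delta$ is hyperbolic relative to a finite family of subgroups, each virtually conjugate into $A$. This family has arbitrarily long fillings which are hyperbolic, and in which the image of $A$ is quasiconvex, virtually special, of smaller height, and disjoint from the image of $\Phi$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{quotient}]
First fill the cusps, if there are any, along finite-index subgroups. They are residually finite, so the filling can be taken long. The quotient is then hyperbolic by (F2). Since $H$ is convex cocompact, it embeds in the quotient as a quasiconvex subgroup \cite[Propositions 4.3 and 4.4]{AGM}.

Suppose that we have a hyperbolic quotient $\Delta$ in which the image $A$ of $P$ is infinite, quasiconvex and virtually special, and has infinite index in the image $D$ of $H$. In particular $D$ is not virtually cyclic.

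We claim that $D$ is not virtually conjugate into $A$. Write $A_1\preceq A_2$ when $A_1\cap A_2$ has finite index in $A_1$. If $D\preceq gAg^{-1}$, then $A\preceq gAg^{-1}\preceq g^2Ag^{-2}\preceq\cdots$. Finiteness of the height forces $g^n\in A$ for some $n\ge1$. Then $D\preceq A$, a contradiction.

By (F1) we can thus add two subgroups $E(h_1),E(h_2)$, with $h_i\in D$, to the family of (F3). Let $n$ be the height of $A$, and choose $n$ distinct cosets of $A$ in $D$. Take a filling as in (F3) which keeps these cosets distinct. If it is long, (F2) applies to the enlarged family, with trivial kernels in $E(h_1)$ and $E(h_2)$. The images of $h_1$ and $h_2$ then have infinite order and lie in distinct peripheral subgroups, so the image of $D$ is not virtually cyclic.

If the image of $A$ is finite, we are done. Otherwise it has infinite index in the image of $D$, since if the index were finite the $n$ cosets would give it height at least $n$. We can then repeat the step. The height decreases each time, so the process stops.
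\end{proof}

\subsection{Verification}

\begin{lem}\label{graph}
The subgroups $H$ and $W$ satisfy condition \eqref{c2} of Lemma \ref{criterion}.
\end{lem}

\begin{proof}
Let $Q=P\cap W$, a torsion-free one-ended hyperbolic group. By Bowditch's description of the JSJ splitting \cite{Bdt}, the pairs of points of $\partial Q$ whose complement has at least three components form finitely many $Q$-orbits, and have infinite cyclic stabilisers. Call the generators of these stabilisers {\em branch elements}. They form finitely many conjugacy classes, and the notion is preserved by isomorphisms.

Let $c$ generate $\langle\gamma\rangle\cap W$. Three sheets meet along each branching circle of $Z_P$, and $W$ is normal. Hence
\begin{equation}\label{branch}
c\text{ and }scs^{-1}\text{ are branch elements of }Q\text{ for every }s\in P\cup\{t\}.
\end{equation}

Call a subgroup of $\Gamma$ {\em admissible} if it is isomorphic to $Q$ and has no parabolic element. By Dahmani's theorem \cite[Theorem 0.2]{Dah}, a relatively hyperbolic group has only finitely many conjugacy classes of subgroups without parabolics which are isomorphic to a given finitely presented, torsion-free, one-ended group. So there are finitely many $\Gamma$-orbits of pairs $(Q',c')$, where $Q'$ is admissible and $c'$ is a branch element of $Q'$. Within one orbit, the pairs with a given $c'$ are permuted transitively by the cyclic group $Z_\Gamma(c')$, and $c'$ fixes them all. Hence the number of admissible subgroups having a given branch element is uniformly bounded.

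Let $L_0\supseteq W$. The vertices of $Y(L_0)$ are the conjugacy classes of $L_0$. Two of them are adjacent if they contain branch elements of the same admissible subgroup of $L_0$. By the previous paragraph this graph has bounded degree.

Let $L\supseteq W$ and let $\psi:L\to L_0$ be an isomorphism. Since $W$ virtually contains the cusp subgroups, a nontrivial element of $L$ is parabolic exactly when it lies in a virtually nilpotent subgroup of $L$ which is not virtually cyclic. The same holds in $L_0$. So $\psi$ preserves admissibility. Define
\[
f:\Sch(L,H)\to Y(L_0),\qquad f(Lh)=[\psi(hch^{-1})].
\]
For $h\in H$, the subgroup $hQh^{-1}\le W$ is admissible. By \eqref{branch}, $f(Lh)$ and $f(Lhs)$ are equal or adjacent for all $s\in P\cup\{t\}$, so $f$ is Lipschitz. If $f(Lh)=f(Lh')$, then $h'\in LhZ_\Gamma(c)$. As $hch^{-1}\in L$, this leaves at most $[Z_\Gamma(c):\langle c\rangle]$ possibilities for $Lh'$. Thus $f$ is regular.
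\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $G$ be as in the theorem and $\Gamma\le G$ any lattice. The image of $\Gamma\cap G^\circ$ in the adjoint group is a lattice, and the kernel is central. By Selberg's lemma, a finite-index subgroup $\Gamma_2\le\Gamma$ is thus a central extension of a torsion-free lattice $\Gamma_1$ in the adjoint group.

By Lemmas \ref{criterion}, \ref{quotient} and \ref{graph}, $\Gamma_1$ has a diffuse ergodic IRS supported on subgroups containing $W$. These subgroups are non-elementary and torsion-free, so they have trivial centre. Each of them is therefore the quotient of its preimage in $\Gamma_2$ by the centre of that preimage. Hence the pull-back $\mu$ to $\Gamma_2$ is diffuse and ergodic.

Finally, average the conjugates of $\mu$ over $\Gamma/\Gamma_2$. This gives an IRS of $\Gamma$ which agrees with $\mu$ on all $\Gamma$-invariant sets. It is therefore ergodic and diffuse. \qed

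\begin{thebibliography}{GMRS98}

\bibitem[ABB+20]{7s} M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault, I.~Samet, On the growth of $L^2$-invariants of locally symmetric spaces, II: exotic invariant random subgroups in rank one, {\em Int. Math. Res. Not.} (2020).

\bibitem[AGV14]{AGV} M.~Ab\'ert, Y.~Glasner, B.~Vir\'ag, Kesten's theorem for invariant random subgroups, {\em Duke Math. J.} 163 (2014).

\bibitem[Ago13]{Ago} I.~Agol, The virtual Haken conjecture, with an appendix by I.~Agol, D.~Groves and J.~Manning, {\em Doc. Math.} 18 (2013).

\bibitem[AGM09]{AGM} I.~Agol, D.~Groves, J.~Manning, Residual finiteness, QCERF and fillings of hyperbolic groups, {\em Geom. Topol.} 13 (2009).

\bibitem[Bow98]{Bdt} B.~Bowditch, Cut points and canonical splittings of hyperbolic groups, {\em Acta Math.} 180 (1998).

\bibitem[Bow09]{Bow} L.~Bowen, Free groups in lattices, {\em Geom. Topol.} 13 (2009).

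\bibitem[BGK17]{BGK} L.~Bowen, R.~Grigorchuk, R.~Kravchenko, Characteristic random subgroups of geometric groups and free abelian groups of infinite rank, {\em Trans. Amer. Math. Soc.} 369 (2017).

\bibitem[CDP90]{CDP} M.~Coornaert, T.~Delzant, A.~Papadopoulos, {\em G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Dah06]{Dah} F.~Dahmani, Accidental parabolics and relatively hyperbolic groups, {\em Israel J. Math.} 153 (2006).

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, {\em Mem. Amer. Math. Soc.} 245 (2017).

\bibitem[GMRS98]{GMRS} R.~Gitik, M.~Mitra, E.~Rips, M.~Sageev, Widths of subgroups, {\em Trans. Amer. Math. Soc.} 350 (1998).

\bibitem[Gol84]{Gol} W.~Goldman, The symplectic nature of fundamental groups of surfaces, {\em Adv. Math.} 54 (1984).

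\bibitem[Ham15]{Ham} U.~Hamenst\"adt, Incompressible surfaces in rank one locally symmetric spaces, {\em Geom. Funct. Anal.} 25 (2015).

\bibitem[HRW26]{HRW} X.~H.~Han, Z.~Rao, J.~Wan, Counting surface subgroups in cusped hyperbolic 3-manifolds, arXiv:2602.20098.

\bibitem[HW10]{HW} T.~Hsu, D.~Wise, Cubulating graphs of free groups with cyclic edge groups, {\em Amer. J. Math.} 132 (2010).

\bibitem[KLM24]{KLM} J.~Kahn, F.~Labourie, S.~Mozes, Surface groups in uniform lattices of some semi-simple groups, {\em Acta Math.} 232 (2024).

\bibitem[KM12]{KM} J.~Kahn, V.~Markovi\'c, Immersing almost geodesic surfaces in a closed hyperbolic three manifold, {\em Ann. of Math.} 175 (2012).

\bibitem[KR26]{KR} J.~Kahn, Z.~Rao, Surface subgroups for cocompact lattices of isometries of $\HH^{2n}$, {\em J. Topol.} 19 (2026).

\bibitem[KW21]{KW} J.~Kahn, A.~Wright, Nearly Fuchsian surface subgroups of finite covolume Kleinian groups, {\em Duke Math. J.} 170 (2021).

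\bibitem[KQ19]{KQ} A.~Kechris, V.~Quorning, Co-induction and invariant random subgroups, {\em Groups Geom. Dyn.} 13 (2019).

\bibitem[Osi06]{Os1} D.~Osin, Elementary subgroups of relatively hyperbolic groups and bounded generation, {\em Internat. J. Algebra Comput.} 16 (2006).

\bibitem[Osi07]{Os2} D.~Osin, Peripheral fillings of relatively hyperbolic groups, {\em Invent. Math.} 167 (2007).

\bibitem[Rai26]{Rai} J.~Raimbault, Invariant random subgroups in hyperbolic reflection groups, arXiv:2601.02195.

\bibitem[Sco78]{Sco} P.~Scott, Subgroups of surface groups are almost geometric, {\em J. London Math. Soc.} 17 (1978); correction, 32 (1985).

\bibitem[SZ94]{SZ} G.~Stuck, R.~Zimmer, Stabilizers for ergodic actions of higher rank semisimple groups, {\em Ann. of Math.} 139 (1994).

\bibitem[Sun20]{Sun} B.~Sun, Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems, {\em J. Algebra} 542 (2020).

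\bibitem[Wil24]{Wil} H.~Wilton, Surface groups among cubulated hyperbolic and one-relator groups, arXiv:2406.02121.

\bibitem[Win26]{Win} R.~Winters, Sparse IRSs in acylindrically hyperbolic groups that surject onto $\ZZ$, arXiv:2611.27066.

\end{thebibliography}

\end{document}
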